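\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\xx{{\bf x}}\def\yy{{\bf y}}\def\kk{{\bf k}}\def\pp{{\bf p}}\def\ee{{\bf e}}
\def\cA{{\cal A}}\def\cB{{\cal B}}\def\cE{{\cal E}}\def\cG{{\cal G}}
\def\cL{{\cal L}}\def\cM{{\cal M}}\def\cN{{\cal N}}\def\cR{{\cal R}}
\def\cS{{\cal S}}\def\cT{{\cal T}}\def\uV{{\underline V}}
\let\g=\gamma \let\l=\lambda \let\o=\omega \let\a=\alpha \let\e=\varepsilon
\def\proof{\noindent{\bf Proof} - }
\def\qed{\hfill$\square$\par\medskip}

\begin{document}
\title{A Short Proof of the Luttinger Liquid Relations\\ in the 1D Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a self-contained proof of the Luttinger liquid relations of Benfatto,
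Falco and Mastropietro for the weakly repulsive extended Hubbard chain away
from half filling. The relations are identities between analytic functions on
a manifold of Renormalization Group fixed points. It is therefore enough to
check them on Taylor coefficients, and this is a Gaussian computation. No
continuum model has to be constructed or tuned. The proof also shows that one
Luttinger parameter governs the exponents, the susceptibility and the Drude
weight.
\end{abstract}

\tableofcontents

\section{Main Results}

\subsection{Introduction}

The Hubbard chain is the basic lattice model of interacting electrons in one
dimension. The Bethe ansatz \cite{LW} gives little access to its correlations,
and it is lost when the interaction is not on-site. Building on \cite{KW,LP},
Haldane \cite{Ha} conjectured that in systems of this kind the critical
exponents and the transport coefficients are tied together by the same
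formulas as in the solvable Luttinger model \cite{ML}.

The first rigorous Renormalization Group (RG) treatments \cite{BGM,BGPS,BoM}
controlled the flow by means of the exact solution \cite{ML}. Benfatto and
Mastropietro \cite{BM05} replaced that input by Ward identities, and
Mastropietro \cite{M05} extended their method to the Hubbard model. The
Luttinger liquid relations for this model were then proved by Benfatto, Falco
and Mastropietro \cite{BFM,BFM2}. Their proof constructs a continuum model
non-perturbatively and removes its cut-offs by tree expansions. It estimates
the cut-off corrections to the Ward identities and to the Schwinger--Dyson
equations. Finally it tunes the continuum model to the lattice one twice, once
for the exponents and once for the transport coefficients. Recent work
\cite{PSS} relies on a reference model of the same kind.

We show that these steps can be dropped. The RG is one analytic map on a Banach
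space, and all the quantities in the relations are analytic functions of the
four coordinates of a fixed point. To prove identities between them, the
continuum model is needed only as a {\it formal power series on a finite
torus}. There it has no fermionic cut-off, and a gauge transformation solves
it. This one computation gives the vanishing of the beta function, the
exponents and the response functions.

Most ingredients have a history. Deducing the vanishing of the beta function
from a solvable model, by looking at its first non-zero Taylor coefficient, is
the idea of \cite{BGM,BGPS}. The formal solution is the loop cancellation of
Dzyaloshinskii and Larkin \cite{DL}, in the functional form described in
\cite{Y}. The Banach space formulation follows \cite{GK,GMR}, the one-loop flow
is in \cite{So}, and the shooting argument is of the type used in \cite{BS}.
From \cite{M05,BFM} we take the idea of giving up spin symmetry in order to
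make the flow even in the backscattering coupling. From \cite{BM11,BFM} we take
the normalization of the densities by lattice Ward identities. Our contribution
is the reduction of the whole theorem to the formal computation. Apart from
textbook material we use two general facts on Gaussian Grassmann integrals,
stated in Appendix \ref{appA}. No multiscale result is quoted.

\subsection{The Model and its Observables}

On a ring of $L$ sites let
\begin{equation}
H=-\frac12\sum_{x,s}(a^+_{x,s}a^-_{x+1,s}+a^+_{x+1,s}a^-_{x,s})
+\mu\sum_x\rho^C_x+\l\sum_{x,y}v(x-y)\rho^C_x\rho^C_y ,
\end{equation}
where $s=\pm$, $\rho^C_x=\sum_sa^+_{x,s}a^-_{x,s}$, and $v$ is real, even and
exponentially decaying. We put $\mu=\cos\bar p_F$ and assume
\begin{equation}\label{hyp}
\bar p_F\in(0,\pi)\setminus\{\pi/2\},\qquad \hat v(2\bar p_F)>0,\qquad \l>0 .
\end{equation}
The spin, singlet Cooper and triplet Cooper densities are
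\begin{gather*}
\rho^{S_i}_x=\sum_{s,s'}a^+_{x,s}\sigma^{(i)}_{ss'}a^-_{x,s'},\qquad
\rho^{SC}_x=\frac12\sum_{s,\epsilon=\pm}s\,a^\epsilon_{x,s}a^\epsilon_{x,-s},\\
\rho^{TC_i}_x=\frac12\sum_{s,s',\epsilon=\pm}
a^\epsilon_{x,s}\tilde\sigma^{(i)}_{ss'}a^\epsilon_{x+1,s'} .
\end{gather*}
Here $\sigma^{(i)}$ are the Pauli matrices,
$\tilde\sigma^{(1)},\tilde\sigma^{(3)}=(1\pm\sigma^{(3)})/2$ and
$\tilde\sigma^{(2)}=\sigma^{(1)}$. The current and the diamagnetic term are
$$
J_x=\frac1{2i}\sum_s(a^+_{x+1,s}a^-_{x,s}-a^+_{x,s}a^-_{x+1,s}),\qquad
\tau_x=-\frac12\sum_s(a^+_{x+1,s}a^-_{x,s}+a^+_{x,s}a^-_{x+1,s}).
$$
Write $\xx=(x_0,x)$, with $x_0$ the imaginary time, and $\pp=(p_0,p)$. Let
$S_2(\xx)$ be the time-ordered Gibbs expectation of $a^-_{\xx,s}a^+_{0,s}$. Let
$\Omega_C,\Omega_{S_i},\Omega_{SC},\Omega_{TC_i},\Omega_J$ be the truncated
time-ordered two-point functions of the densities and of $J$. These functions
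and their Fourier transforms are taken in the limit $\beta,L\to\infty$ with
$L\ge\beta$, which covers the order of limits specified in \cite{BFM2}. With
$\hat D(\pp)=-\langle\tau_x\rangle-\hat\Omega_J(\pp)$, the {\it susceptibility}
and the {\it Drude weight} are
$$
\kappa=\lim_{p\to0}\hat\Omega_C(0,p),\qquad D=\lim_{p_0\to0}\hat D(p_0,0).
$$

\subsection{Critical exponents and logarithmic corrections}

For the free gas with Fermi momentum $p_F$, the leading term of a correlation
decays as $|\xx|^{-2\Delta}$, with $\Delta=1/2$ for $S_2$ and $\Delta=1$ for the
densities. For $C,S_i,SC$ this term is the sum of a smooth part and a part
proportional to $\cos2p_Fx$, which we call {\it channels}. For $S_2$ and $TC_i$
it counts as a single channel. The first theorem defines the exponents.

\begin{theorem}\label{th1}
Assume \eqref{hyp} and let $\l$ be small. There are $\vartheta>0$ and a
continuous function $p_F=\bar p_F+O(\l)$ such that $S_2$ and each density
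correlation have, for large $|\xx|$, the form
\begin{equation}\label{asym}
\sum_{\rm channels}\big[G^0(\xx)+O(\l|\xx|^{-2\Delta})\big]\,
|\xx|^{2\Delta-2X}L(\xx)^{\zeta(\xx)}+O(|\xx|^{-2\Delta-\vartheta}).
\end{equation}
Here $G^0$ is the free term of the channel, and
$L(\xx)=1+\frac{2\l\hat v(2\bar p_F)}{\pi\sin\bar p_F}\log|\xx|$. In the smooth
channels of $C$ and $S_i$ one has $X=1$ and $\zeta=0$. In the others $X$ is
continuous in $\l$ and $\zeta(\xx)=\bar\zeta+O(\l)$, with the following names
and values:
$$
\begin{array}{c|cccccc}
&S_2&C\ {\rm osc.}&S_i\ {\rm osc.}&SC\ {\rm smooth}&SC\ {\rm osc.}&TC_i\\ \hline
X&(1+\eta)/2&X_C&X_{S_i}&X_{SC}&\tilde X_{SC}&X_{TC_i}\\
\bar\zeta&0&-3/2&1/2&-3/2&0&1/2
\end{array}
$$
\end{theorem}

\subsection{The Luttinger liquid relations}

\begin{theorem}\label{th2}
Under the same hypotheses there are continuous functions
$$
K=1-c\l+O(\l^2),\qquad v=\sin\bar p_F+O(\l),\qquad
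c=\frac{2\hat v(0)-\hat v(2\bar p_F)}{\pi\sin\bar p_F},
$$
such that
\begin{equation}\label{rel}
\begin{aligned}
4\eta&=K+K^{-1}-2,& 2X_C&=2X_{S_i}=K+1,\\
2\tilde X_{SC}&=K+K^{-1},& 2X_{SC}&=2X_{TC_i}=K^{-1}+1 .
\end{aligned}
\end{equation}
Moreover, near $\pp=0$,
\begin{equation}\label{den}
\hat\Omega_C(\pp)=\frac{2K}{\pi v}\frac{v^2p^2}{p_0^2+v^2p^2}+A(\pp),\qquad
\hat D(\pp)=\frac{2Kv}{\pi}\frac{p_0^2}{p_0^2+v^2p^2}+B(\pp),
\end{equation}
with $A,B$ continuous and zero at $\pp=0$. In particular $\kappa=2K/(\pi v)$,
$D=2Kv/\pi$ and $v^2=D/\kappa$.
\end{theorem}

This is the main result, Theorem 1.2, of \cite{BFM}, with two misprints
corrected. The value of $c$ is the one given in \cite{BFM2}. The factors $2$ in
\eqref{den} count the spin, and they are forced by the free value
$\kappa=2/(\pi\sin\bar p_F)$. In \cite{BFM} the amplitudes in \eqref{den} contain
a second function $\bar K$, and whether $\bar K=K$ is left open. Here the
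equality comes out of the proof. We do not discuss the further results of
\cite{BFM} on Borel summability and spin-charge separation.

\subsection{Contents of the paper}

\begin{enumerate}
\item In \S\ref{sec2} we define the RG map. We show that certain ratios of
correlations at distance $\g^N$ are model-independent analytic functions of the
effective potentials near step $N$.
\item In \S\ref{sec3} we compute these ratios in the formal model. This yields
the fixed points and the relations that hold on them.
\item In \S\ref{sec4} we show that the Hubbard flow converges to one of the fixed
points, and we prove Theorem \ref{th1} and \eqref{rel}.
\item In \S\ref{sec5} we prove \eqref{den}.
\end{enumerate}

\section{The RG Map and the Correlations}\label{sec2}

The scaling parameter $\g$ is a large odd integer. Constants $C_0$ do not depend
on $\g$. Constants $C$ and $q\in(0,1)$ may depend on $\g$ and change from line
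to line. They do not depend on the scale, on the volume, or on the size $\e$ of
the potentials, which is chosen last.

\subsection{Integration of one scale}

The Grassmann fields are $\psi^\pm_\sigma(\xx)$, with $\xx\in\mathbb R^2$ and
$\sigma=(\o,s)\in\{\pm\}^2$. A {\it functional} is a series
$W=\sum_{r\ge1}\int W_r\,\psi\cdots\psi$ with antisymmetric kernels, which may be
measures. We use an {\it extensive} norm and a {\it pinned} norm,
\begin{align*}
\|W\|&=\sum_rh^r\sup_\square\int_{\xx_1\in\square}
(1+{\rm diam}\{\xx_1,\dots,\xx_r\})^4\,|W_r| ,\\
\|F\|_\bullet&=\sum_rh^r\int(1+{\rm diam}\{0,\xx_1,\dots,\xx_r\})^4\,|F_r| .
\end{align*}
Here $\square$ runs over unit squares and all discrete indices are summed. The
same norms without the weights are called {\it plain}. Field-independent terms
are recorded separately, per unit volume in the extensive case.

We also work on tori with time period $\Lambda\ge\pi$ and space period at least
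$\Lambda$. The fields are then antiperiodic in time and periodic up to a phase
in space. A functional is {\it periodized} by evaluating it on such fields, with
$\xx_1$ restricted to one cell in the extensive case.

For a covariance $\Gamma$ write
$$
\cT_\Gamma W=-\log\int P_\Gamma(d\phi)\,e^{-W(\psi+\phi)}
=\sum_{k\ge1}\cT_k(W,\dots,W),
$$
with $\cT_k$ multilinear. The first term $\cT_1=\cE_\Gamma$ is the Gaussian
convolution. The next lemma is proved in Appendix \ref{appA}, where determinant
bounds are defined.

\begin{lemma}\label{step}
Let $\Gamma$ be bounded and rapidly decreasing. Suppose that $\Gamma$ and its
periodizations have determinant bound $b$, and that $h\ge8(b+1)$. Measure the
values of $\cT_k$ with $h/2$ in place of $h$.

(a) $\|\cT_k(W^1,\dots,W^k)\|\le C_\Gamma^{k-1}\prod_i\|W^i\|$. The same holds
for the constant terms, in plain norms (also on tori), and with pinned norms on
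one argument and on the value.

(b) If one argument is pinned at $0$ and another at $\xx$, the bound on the plain
pinned norm of the value gains a factor $(1+|\xx|)^{-4}$.

(c) $\cT_k$ commutes with periodization up to an error of plain norm
$C_\Gamma^k\Lambda^{-4}\prod_i\|W^i\|$, and likewise in the pinned case.
\end{lemma}

Fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|\kk|\le1/2$ and
to $0$ for $|\kk|\ge1$. Put $\hat u(\kk)=\chi(\kk/2)$. Let $S_z$ be the
substitution
$$
\psi(\xx)\to[\g(1+z)]^{-1/2}(u*\psi)(\xx/\g),
$$
and let $S=S_0$. On kernels of degree $r$, and for small $z$,
\begin{equation}\label{scal}
\|S_z\|\le C_0^r\g^{2-r/2}\quad\hbox{(extensive)},\qquad
\|S_z\|\le C_0^r\g^{-r/2}\quad\hbox{(pinned)}.
\end{equation}
For large $\g$ this makes up for the loss from $h$ to $h/2$.

The weighted bounds gain a factor $\g^{-j}$, $j=1,2$, on a translation invariant
or pinned kernel whose moments of order less than $j$ vanish. To see this,
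subtract from the product of the $u$'s its Taylor polynomial of degree $j-1$ at
coinciding points. Let $\delta$ be the diameter of the configuration. If
$\delta\le\g$, the remainder is $O((\delta/\g)^j)$. If $\delta>\g$, each term
multiplied by the new weight is $O((\delta/\g)^4)$.

\subsection{The map and its linearization}

Let $P_\xi$ have propagator $\chi/D_{\o,\xi}$, where $\xi\ge0$ is small and
$$
D_{\o,\xi}(\kk)=-ik_0+\frac{\cos p_F-\cos(\o p_F+\xi k)}{\xi\sin p_F},\qquad
D_\o(\kk)=D_{\o,0}(\kk)=-ik_0+\o k .
$$
In local monomials $\psi$ will always stand for $u*\psi$. This changes no
integral, because $\hat u=1$ on the support of $\chi$. Put
$F^{\rm kin}_\xi=\sum_\sigma\int\psi^+_\sigma D_{\o,\xi}\psi^-_\sigma$ and
$$
\hat\Gamma_{\xi,z}(\kk)=\frac1{D_{\o,\xi}(\kk)}
\Big[\frac{\chi(\kk)}{1+z\chi(\kk)}-\frac{\chi(\g\kk)}{1+z}\Big],\qquad
\cR_{\xi,z}(W)=S_z\cT_{\Gamma_{\xi,z}}(W-zF^{\rm kin}_\xi).
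$$
Moving $zF^{\rm kin}_\xi$ into the measure and splitting the covariance gives, on
a torus,
\begin{equation}\label{exact}
\int P_\xi(d\psi)\,e^{-W}={\rm const}\int P_{\xi/\g}(d\psi)\,e^{-\cR_{\xi,z}(W)} ,
\end{equation}
with the periods divided by $\g$ on the right. Only finitely many modes enter
these integrals, and none is left once the time period is below $\pi$.

The function $\hat\Gamma_{\xi,z}$ is smooth, supported in $|\kk|\le1$ and bounded
by $C_0/|\kk|$. So $b$ and $h$ can be fixed independently of $\g$, also on the
tori, where $|k_0|\ge\pi/\Lambda$. By Lemma \ref{step}, $\cR_{\xi,z}(W)$ is
analytic in $(z,W)$ near $0$. Interpolating linearly between the two covariances
shows that it differs from $\cR_{0,z}(W)$ by $O(\xi)(|z|+\|W\|)$, and that their
derivatives differ by $O(\xi)$.

Let $N_\pm$ be the charges of the fields with $\o=\pm$. Let $\cB$ be the space of
even extensive functionals that conserve $N_+$, $N_-$ and the spin component
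$S_3$, and are invariant under translations, the {\it flip} $s\to-s$, and
{\it parity} $(x,\o)\to(-x,-\o)$. Expand the Fourier transform of the quadratic
kernel of $V\in\cB$ to first order at zero momentum, and that of the quartic
kernel to order zero. The result is a combination of $F^{\rm kin}_0$ and of
\begin{gather*}
F_\nu=\sum_\sigma\int\psi^+_\sigma\psi^-_\sigma,\qquad
F_\delta=\sum_\sigma\int\psi^+_\sigma\, i\o\partial_x\psi^-_\sigma,\qquad
F_4=\sum_\o\int\psi^+_{\o,+}\psi^-_{\o,+}\psi^+_{\o,-}\psi^-_{\o,-},\\
F_T=\sum_{s_1,\dots,s_4}\int T_{s_1s_2,s_3s_4}\,
\psi^+_{+,s_1}\psi^-_{+,s_3}\psi^+_{-,s_2}\psi^-_{-,s_4}.
\end{gather*}
The matrix $T$ has diagonal entries $g_\parallel$ for equal spins and $g_\perp$
for opposite spins, and a spin exchange entry $-y$. It is $SU(2)$ invariant
exactly when $T=g_2-g_1{\sf P}$, where ${\sf P}$ exchanges the two spins. In that
case
\begin{equation}\label{su2}
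g_\perp=g_2,\qquad y=g_1=g_\perp-g_\parallel .
\end{equation}
Let $\cM$ be the span of $F_\delta$, $F_4$ and the $F_T$, with coordinates
$m=(\delta,g_4,g_\parallel,g_\perp)$ and $y$. Let $z(V)$ be the coefficient of
$F^{\rm kin}_0$. The {\it RG map} is
$$
R(V)=\cR_{0,z(V)}(V),\qquad V\in\cB .
$$
We write $\cL$ for its derivative at $0$, and $a=\pi^{-1}\log\g$.

\begin{lemma}\label{lin}
(a) There is an $\cL$-invariant splitting $\cB=\mathbb CF_\nu\oplus\cM\oplus\cS$.
On the first two summands $\cL$ equals $\g$ and $1$. On $\cS$ it has norm at most
$\g^{-3/4}$, in an equivalent norm.

(b) The matrix $T$ of the $\cM$-component of $V$ is that of the quartic kernel of
$\cE_{\chi/D}V$ at zero momentum.

(c) For $V\in\cM$ with $T=g_2-g_1{\sf P}$, the matrix of $R(V)$ is
$T-\frac a2g_1^2(1-2{\sf P})+O(\|V\|^3)$.
\end{lemma}

\proof We have $\cL V=S\cE_\Gamma(V-z(V)F^{\rm kin}_0)$ with $\Gamma=\Gamma_{0,0}$.
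Tadpoles vanish because $\Gamma$ is odd. Hence $\cL$ equals $\g$, $1$, $0$ on
$F_\nu$, $\cM$, $F^{\rm kin}_0$. On the quotient by these terms its norm is at most
$C_0/\g$, by \eqref{scal} and the gain described after it. The spectral
projections give (a).

The $\cM$-component is $\lim_n\cL^n(V-\nu F_\nu)$, where $\nu F_\nu$ is the first
component of $V$. The covariances of the successive steps add up to $\chi/D$.
This gives (b).

By (b), the second order term in (c) consists of bubbles at zero momentum with
numerator $\chi(\kk)^2-\chi(\g\kk)^2$. A bubble with two equal $\o$'s vanishes by
angular integration. One with opposite $\o$'s equals
\begin{equation}\label{bub}
\pm\int\frac{d\kk}{(2\pi)^2}\frac{\chi(\kk)^2-\chi(\g\kk)^2}{|\kk|^2}=\pm\frac a2 .
\end{equation}
The particle-particle and particle-hole graphs thus give
$-\frac a2[T^2-((T^t)^2)^t]$, where $t$ transposes the second spin. Now use
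${\sf P}^2=1$ and $({\sf P}^t)^2=2{\sf P}^t$.\qed

\subsection{The flow of renormalization constants}

Let $\uV=(V_j)_{j\in\mathbb Z}$ range over a small ball of
$\ell^\infty(\mathbb Z,\cB)$. A bounded analytic function $\Psi(\uV)$ has
{\it short memory} if it changes by at most $Cq^l$ when only the entries with
$|j|>l$ are changed. By Cauchy's estimate its derivatives have the same property.
In particular, on a smaller ball,
\begin{equation}\label{mem}
\|\partial_j\Psi(\uV)\|\le Cq^{|j|},\qquad
\|\partial_j\Psi(\uV)-\partial_j\Psi(0)\|\le Cq^{|j|}\sup_i\|V_i\| .
\end{equation}
For $V\in\cB$ we write $\Psi(V)$ for the value on the constant sequence.

Choose a basis $O_\a$ of the local monomials at the origin of degree $1$
($\Delta=1/2$) and of degree $2$ ($\Delta=1$). We require each $O_\a$ to have
definite charges $(N_+,N_-,S_3)$, and a definite sign under flip and under parity
whenever these preserve its charges. Call these data the {\it sector} of $\a$.
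Distinct basis elements lie in distinct sectors. Indeed, the four neutral
bilinears are
$$
\rho_f=\sum_\sigma f(\sigma)\psi^+_\sigma\psi^-_\sigma,\qquad f\in\{1,\o,s,\o s\},
$$
and the two signs distinguish them. Up to conjugation, the only other charges
that occur twice are $(0,0,1)$, split by parity, and $(1,\pm1,0)$, split by flip.
We write $\bar\a$ for the conjugate of $\a$, and call $\a$ {\it charged} if
$(N_+,N_-)\ne(0,0)$.

Let $\cA(V)$ be the derivative of $\cR_{0,z}$ at $V$, with $z=z(V)$ held fixed,
acting on even or odd pinned functionals. As in Lemma \ref{lin},
$\g^\Delta\cA(0)$ is the identity on the $O_\a$ and has norm at most $\g^{-3/4}$ on
an invariant complement. Let $\ell_\a$ be the corresponding coordinates.

\begin{lemma}\label{eig}
There are $O_{\a,j}=O_\a+O(\sup_i\|V_i\|)$ and
$\theta_{\a,j}=1+O(\sup_i\|V_i\|)$ such that
$$
\g^\Delta\cA(V_j)O_{\a,j}=\theta_{\a,j}O_{\a,j+1},\qquad
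\ell_\beta(O_{\a,j})=\delta_{\a\beta}.
$$
They are functions of $(V_{j+i})_{i\le0}$ with short memory. The linear part of
$\theta_{\a,j}$ depends on $V_j$ only. For $V_j\in\cM$ with $T=g_2-g_1{\sf P}$ it
equals $a/2$ times
\begin{equation}\label{one}
g_2-2g_1,\qquad g_2,\qquad -g_2-g_1,\qquad -g_2+g_1
\end{equation}
for the charge, spin, singlet and triplet bilinears with opposite $\o$'s,
respectively. It vanishes for the other $\a$.
\end{lemma}

\proof Consider the map $O\mapsto\cA(V_j)O/\ell_\a(\cA(V_j)O)$ on the set
$\ell_\a=1$ in the sector of $\a$. It is a uniform contraction of the unit ball
around $O_\a$. Composing these maps from $j=-\infty$ gives $O_{\a,j}$ and the short
memory. The linear part of $O_{\a,j}$ lies in the invariant complement, so it does
not contribute to $\theta_{\a,j}$ at first order. What remains is one bubble
\eqref{bub}. It gives $\frac a2T^t$ on particle-hole pairs and $-\frac a2T$ on
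particle pairs.\qed

A {\it flow} is a finite or infinite sequence $W_{n+1}=\cR_{\xi_n,z(V_n)}(W_n)$,
$n\ge0$, where $\xi_n=\g^{-n}\xi_0$, $V_n\in\cB$ and
\begin{equation}\label{adm}
\|V_n\|\le\e,\qquad \|W_n-V_n\|\le\e\g^{-n/2}.
\end{equation}
We put $V_n=0$ for $n<0$. The derivative $\cA_n$ of the $n$-th step at $W_n$ equals
$\cA(V_n)+O(\g^{-n/2})$.

\begin{lemma}\label{ren}
If $\|F_0\|_\bullet\le C$ and $F_{n+1}=\cA_nF_n$, there are numbers $c_\a$ such that
\begin{equation}\label{dec}
\g^{\Delta n}F_n=\sum_\a Z_{\a,n}O_{\a,n}+O(\g^{-n/4}),\qquad
Z_{\a,n}=c_\a\prod_{0\le j<n}\theta_{\a,j}.
\end{equation}
If $F_0=F^0+O(\e)$ with $F^0$ of degree $2\Delta$, then $c_\a=\ell_\a(F^0)+O(\e)$.
\end{lemma}

\proof Multiplying the norms of the $\cA_n$ gives
$\g^{\Delta n}\|F_n\|_\bullet\le Ce^{C\e n}$. Write
$\g^{\Delta n}F_n=\sum_\a b_{\a,n}O_{\a,n}+E_n$, with $\ell_\a(E_n)=0$ for all $\a$.
Then
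\begin{align*}
\|E_{n+1}\|_\bullet&\le\g^{-1/2}\|E_n\|_\bullet+C\g^{-n/2}e^{C\e n},\\
|b_{\a,n+1}-\theta_{\a,n}b_{\a,n}|&\le C\|E_n\|_\bullet+C\g^{-n/2}e^{C\e n}.
\end{align*}
Both left sides are therefore $O(\g^{-n/3})$. Take for $c_\a$ the limit, or the last
value, of $b_{\a,n}/\prod_{j<n}\theta_{\a,j}$. This proves \eqref{dec}.

So far we used only the bounds \eqref{adm}. If $W_n$, $V_n$ and $F_0-F^0$ are all
multiplied by a complex number, $c_\a$ is therefore analytic and bounded on a disc
of radius of order $1/\e$. At the centre it equals $\ell_\a(F^0)$. Schwarz's lemma
gives the last claim.\qed

We call the $\a$ with $c_\a\ne0$ the {\it components} of $F_0$.

\subsection{The correlations}\label{corr}

We consider generating functions on a torus of the form
\begin{equation}\label{gen}
\int P_{\xi_0}(d\psi)\exp\Big\{-W_0+\sum_IJ_I(F_{I,0}+c_{I})\Big\}.
\end{equation}
Here $J_1,J_2$, and possibly $J_3$, are nilpotent sources, $J_I$ is their product
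over a non-empty set $I$, and the $c_I$ are numbers. The truncated correlation is
the coefficient of the full product in the logarithm.

An observable at the origin is represented by a pinned functional, and at other
points by its translates. If $\xi_0=0$ we assume $W_n=V_n$. If $\xi_0>0$, positions
lie in $\mathbb R\times\xi_0\mathbb Z$ and integrals over them are Riemann sums. A
translation by one site then includes the phase
$\psi^\pm_\sigma\to e^{\pm i\o p_F}\psi^\pm_\sigma$, and $W_0$ is assumed invariant
under these translations. The phase that $O_\a$ acquires at $\xx$ is denoted by
$e_\a(\xx)$.

After convolution with $u$, each field carries momentum at most $2$. We take
$\xi_0$ much smaller than the distance of $2p_F$ and $4p_F$ from $2\pi\mathbb Z$.
Then there is no umklapp in low degree:
\begin{itemize}
\item[(U)] In kernels of degree at most $4$, conservation of the lattice momentum
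modulo $2\pi$ implies separate conservation of $N_+-N_-$ and of the momentum
counted from the Fermi points.
\end{itemize}

We need two kinds of correlations, for large $N$.
\begin{itemize}
\item[(i)] The correlation $G(\xx)$ of two observables at $\xx=\g^N\yy$ and at $0$,
with $1\le|\yy|\le\g$.
\item[(ii)] The Fourier transforms $\hat S(\kk)$ of the two-point function of
$\psi_{+,+}$ and $\hat G_f(\pp,\kk)$ of the vertex function, and the difference
$\hat\Omega_f(\pp)-\hat\Omega_f(\g^{-N}\ee_0)$ of density correlations. The density
is an observable whose only component with $N_+=N_-$ is $\rho_f$. The fermions in
$\hat G_f$ have momenta $\kk$ and $\kk+\pp$, counted from the Fermi point. All
momenta have modulus in $\g^{-N}[1/2,\g]$.
\end{itemize}
Here $\ee_0,\ee_1$ are the unit vectors in time and space. In case (ii) put
$d_I=\sum_{i\in I}(2-\Delta_i)$. For the full set, $d=d_I$ equals $3$, $4$, $2$ in
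the three cases. The hypotheses on the initial data are as follows.
\begin{itemize}
\item[(H)] In the plane the $F_{I,0}$ and $c_I$ are $O(1)$ in the weighted norms,
except for the pair terms in (i). These have plain norm $O(|\xx|^{-4})$ and weighted
norm $O(C^N)$. The pair terms of $\hat\Omega_f$ are Lipschitz in $\pp$. In plain
norm, the torus data differ from the periodized ones by $O(\e\Lambda^{-4})$ for
$W_0$ and by $O(C^N\Lambda^{-4})$ for the rest.
\end{itemize}
Let $\uV^N$ be the sequence with entries $V_{N+j}$ for $|j|\le N$, and $0$ otherwise.

\begin{proposition}\label{prop}
Assume (H) and $\Lambda\ge\g^{N^2}$, and suppose that \eqref{adm} holds until
$\g^{-n}\Lambda<\pi$. In case (i),
\begin{equation}\label{pos}
\g^{2\Delta N}G(\xx)=\sum_{\a,\beta}e_\a(\xx)Z_{\a,N}Z'_{\beta,N}\,
\cG_{\a\beta}(\yy;\uV^N)+O(q^N),
\end{equation}
where $Z$ and $Z'$ belong to the two observables. In case (ii), $\g^{(2-d)N}$ times
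the correlation equals
$$
\prod_iZ_{\a_i,N}\;\hat\cG(\uV^N)+O(q^N).
$$
The functions $\cG$ and $\hat\cG$ do not depend on the initial data. They are
continuous in $\yy$ or in the rescaled momenta, and have short memory uniformly in
these variables. For an infinite flow the limit $\Lambda\to\infty$ exists and is
continuous in the momenta.
\end{proposition}

\proof Apply \eqref{exact} to \eqref{gen}. This gives
\begin{equation}\label{rec}
F_{I,n+1}=\cA_nF_{I,n}+\sum\cA^{(k)}_n(F_{I_1,n},\dots,F_{I_k,n}).
\end{equation}
The sum runs over the partitions of $I$ into $k\ge2$ parts, and $\cA_n^{(k)}$ is, up
to a sign, the $k$-th derivative of the step. The correlation is the sum of $c_I$
and of the constants $u_n$ produced at the successive steps, for $I$ the full set.

{\it Step 1: bounds in the plane.} In case (i), $\cA_n$ contracts even pinned
functionals by $\g^{-3/4}$. By Lemma \ref{step}(b), the inhomogeneous term of
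\eqref{rec} has plain norm at most
$$
Ce^{C\e n}\g^{-2\Delta n}(1+\g^{N-n})^{-4}\le Ce^{C\e N}\g^{-2\Delta N}\g^{-|n-N|/2}.
$$
So the right side bounds $F_{\{1,2\},n}$ and $u_n$ as well.

In case (ii) we use plain extensive norms, for which $\|\cA_n\|\le\g^{7/4}$. A single
insertion is an integral of translates of a pinned functional, so its norm is at
most $C\g^{(2-\Delta_i)n}e^{C\e n}$. Since $d_I\ge2$ when $|I|\ge2$, \eqref{rec} gives
$$
\|F_{I,n}\|\le C\g^{d_In}e^{C\e n},\qquad |u_n|\le C\g^{(d-2)n}e^{C\e n},
$$
where $u_n$ is counted per unit of initial volume. For the difference of two values
of $\hat\Omega_f$, the bounds on the pair term and on $u_n$ gain a factor
$\g^{n-N}$. Indeed, at rescaled separation $\yy'$ the two plane waves differ by at
most $C\g^{n-N}|\yy'|$, and Lemma \ref{step}(b) makes $|\yy'|$ integrable.

These bounds suffice for $n\le N+2$. For $n\ge N+2$, every proper subset $I$ carries
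a rescaled momentum larger than $8$. By (U), $F_{I,n}$ then has only kernels of
degree at least $5$, so it decays geometrically by \eqref{scal}. The full $F_{I,n}$
grows at most by $\g^{7/4}$ per step, against the volume factor $\g^{-2}$.

In all cases, with the normalization of the statement,
\begin{equation}\label{un}
|u_n|\le Ce^{C\e N}q^{|n-N|}.
\end{equation}
Now restrict the recursion to a {\it window}: put $F_{I,N-l}=0$ for $|I|\ge2$, and
keep only the $u_n$ with $|n-N|\le l$. This changes the sum by at most
$Ce^{C\e N}q^l$. In case (i) the omitted term is of this size and is contracted. In
case (ii) its effect, relative to the bounds above, decreases by $\g^{-1/4}$ at each
step up to $N$.

{\it Step 2: the torus.} Use the same numbers $z(V_n)$ on the torus. Let $\delta_n$
be the plain distance between the torus potential and the periodized $W_n$. Lemma
\ref{step}(c) gives
$$
\delta_{n+1}\le\g^2\delta_n+C\e(\g^{-n}\Lambda)^{-4},\qquad\hbox{hence}\qquad
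\delta_n\le C\e(\g^{-n}\Lambda)^{-4}.
$$
So the torus potentials stay small until no mode is left. The contraction estimates
of Step 1 hold in plain norms, and they bound $u_n$ on the torus by $C^Nq^n$. By
Lemma \ref{step}(c), the values of $u_n$ on the torus and in the plane differ by at
most $C^{N+n}\Lambda^{-4}$. Taking the smaller bound for each $n$, the two sums
differ by at most $C^N\Lambda^{-\vartheta'}$ for some $\vartheta'>0$. This is
$O(q^N)$. It also proves the last assertion, since each $u_n$ is continuous in the
momenta.

{\it Step 3: the functions $\cG$.} Given any small $\uV$, run \eqref{rec} for
$|j|\le l$ with $\xi=0$ and $W_j=V_j$, starting from $F_{I,-l}=0$ for $|I|\ge2$. As
single insertions use the solutions of the linear recursion that are proportional to
$O_{\a,j}$ and equal $O_{\a,0}$ at $j=0$. They are placed at $\yy$ and $0$, or
integrated against plane waves. By Step 1 the sum of the constants converges as
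$l\to\infty$, with error $Cq^l$. We call the limit $\cG$ or $\hat\cG$. The sum over
the window is analytic in $V_j,O_{\a,j},\theta_{\a,j}$, $|j|\le l$, with Lipschitz
constant $C^l$. Together with Lemma \ref{eig} this gives short memory.

It remains to compare the two recursions inside the window. Their coefficients
differ by $O(\g^{-n/2})$, and in case (i) the single insertions are compared by
\eqref{dec}. In case (ii) we integrate \eqref{dec} against a plane wave. Translates
of $O_{\a,n}$ are Lipschitz in the translation, because of the convolution with $u$.
Hence the Riemann sum of the component whose phase matches the wave is an integral,
up to a relative error $C^l\g^{-N}$. The other components are just as small, by
summation by parts.

The total error is thus at most $Ce^{C\e N}(q^l+C^l\g^{-N/4})$. Take $l$ to be a
small fixed fraction of $N$, and then $\e$ small.\qed

We now form ratios in which the $Z$'s cancel. With $\kk=\g^{-N}(\frac12,\frac12)$ put
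\begin{gather}
r_f(\pp)=\frac{\hat G_f(\pp,\kk)}{\hat S(\kk)-\hat S(\kk+\pp)},\qquad
n_f=-i\g^{-N}r_f(\g^{-N}\ee_0),\qquad n'_f=\g^{-N}r_f(\g^{-N}\ee_1),\notag\\
{\sf w}_f=\frac{n_f}{n'_f},\qquad
{\sf h}_f(\pp)=\frac{\hat\Omega_f(\g^{-N}\pp)-\hat\Omega_f(\g^{-N}\ee_0)}{n_f^2},\qquad
{\sf x}_\a=\frac{G(\g^{N+1}\ee_0)}{G(\g^N\ee_0)} .\label{rat}
\end{gather}
In ${\sf x}_\a$ the two observables have $\a$ and $\bar\a$ as their only components.

Applied to free fermions with propagator $1/D_\o$, the proposition shows that $\cG$
and $\hat\cG$ take the free values at $\uV=0$. There $r_f=1/D_+$, and no denominator
vanishes. Consequently {\it each ratio in \eqref{rat} equals, up to $O(q^N)$, a
model-independent function of $\uV^N$ with short memory}. We denote that function by
the same letter. Similarly,
\begin{equation}\label{nz}
n_f=Z_{f,N}(1+O(\e))+O(q^N).
\end{equation}
For a constant sequence, shifting $j$ by one in Step 3 gives
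\begin{equation}\label{xa}
{\sf x}_\a(V)=\g^{-2\Delta}\theta_\a(V)\theta_{\bar\a}(V)=:\g^{-2X_\a(V)} .
\end{equation}

\section{The Effective Model as a Formal Power Series}\label{sec3}

\subsection{Definition}

Take the square torus of side $\Lambda=2\pi\g^{N^2}$, antiperiodic in both
directions. Since $\g$ is odd, the momenta in $n_f$ and $n_f'$ are allowed. The
effective model has propagator $g=1/D_\o$, with no cut-off, and interaction
\begin{equation}
\frac\pi2\sum_ft_f\int\rho_f\,(\check\chi*\rho_f),
\end{equation}
where $\check\chi$ has Fourier transform $\chi$. Here and in the observables the
fields are not smoothed. The model is defined by its Feynman graphs, as a formal
series in the four variables $t_f$.

Interaction lines carry bounded momenta, so ultraviolet convergence is an issue only
for closed fermion loops. A loop with at least three vertices converges absolutely.
In the other loops we insert $\chi(\g^{-j}\kk)$ and let $j\to\infty$. The loop with
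one vertex then vanishes. From the loop with two vertices we may subtract
$(1-\chi)^2/D_\o^2$, which is odd under a quarter turn, and the remainder converges
absolutely.

Let $\cB_0\subset\cB$ consist of the functionals that conserve all four species
$\sigma$ and are invariant under $\psi(\xx)\to i\psi(-\xx)$. The map $R$ preserves
$\cB_0$. On $\cB_0$ we have $\nu=y=0$, so that
$\cB_0=\mathbb C^4\oplus(\cS\cap\cB_0)$, with $m$ as the first coordinate.

\begin{lemma}\label{data}
Up to any order $d$ in $t$, the correlations (i) of the charged $O_\a$ and the
correlations (ii) agree with those of \eqref{gen}, for $\xi_0=0$ and suitable
initial data. These data are polynomials in $t$ and satisfy (H). Moreover
$W_0=V_0(t)\in\cB_0$ and $V_0(0)=0$.
\end{lemma}

\proof Split $1/D=\chi/D+(1-\chi)/D$. Sum the connected graphs of order at most $d$
whose lines are $(1-\chi)/D$, and attach $u$ to each external field. There are
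finitely many graphs. Each amplitude is a smooth function of the external momenta,
with compact support in those of the fields. So all weighted norms are finite.

For two insertions at distinct points, evaluate the fermion lines that join them in
position space. At fixed interaction momenta such a line is the Fourier transform of
a smooth function whose high derivatives are integrable. It therefore decays faster
than any power of $|\xx|$. Graphs without such lines decay in the same way, because
their momentum transfer is bounded. By Poisson summation, the torus amplitudes differ
from those in the plane by less than any power of $1/\Lambda$.\qed

\subsection{The exact solution}

For a charged $\a$, let $Q_\sigma\in\{0,\pm1\}$ be the charge of species $\sigma$ in
a monomial of $O_\a$, and put $Q_f=\frac12\sum_\sigma f(\sigma)Q_\sigma$. The squares
$Q_f^2$ do not depend on the monomial chosen. For $w=(w_f)$ define
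$$
h_f(\pp;w)=\frac2\pi\,\frac{w_{\o f}\,p^2}{p_0^2+w_fw_{\o f}\,p^2},\qquad
2x_\a(w)=\sum_fQ_f^2\sqrt{w_f/w_{\o f}} .
$$

\begin{lemma}\label{sol}
Let $w_f(t)=(1+t_f)/(1-t_f)$. As $N\to\infty$, the ratios \eqref{rat} of the effective
model converge coefficient by coefficient:
$$
{\sf w}_f\to w_f(t),\qquad {\sf h}_f(\pp)\to h_f(\pp;w(t)),\qquad
{\sf x}_\a\to\g^{-2x_\a(w(t))} .
$$
Here $\pp\in\bigcup_j\g^{-j}\mathbb Z^2$ and $1\le|\pp|\le\g$.
\end{lemma}

\proof First couple one free species to a trigonometric polynomial $A$. Write
$A=\bar A+D_\o\Phi$, with $\bar A$ constant and $\Phi$ of mean zero. The propagator
$g_A=(D_\o-A)^{-1}$ is then
\begin{equation}\label{gauge}
g_A(\xx,\yy)=e^{\Phi(\xx)-\Phi(\yy)}g_{\bar A}(\xx-\yy).
\end{equation}
Near $0$ we have $g(\xx)=O(|\xx|^{-1})$, and the higher coefficients of $g_{\bar A}$
are at most logarithmic. So the terms of order at least $2$ in $g_A-g_{\bar A}$ vanish
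on the diagonal. For $k\ge3$ it follows that
$$
{\rm Tr}(gA)^k=\bar A^k\sum_\kk D_\o(\kk)^{-k},
$$
which depends only on $\Lambda\bar A$. The loop with two vertices vanishes at $\pp=0$.
For $\pp\ne0$, partial fractions and a shift of $\kk$ give
\begin{align*}
\Pi_\o(\pp)&=-\lim_{j\to\infty}\frac1{D_\o(\pp)\Lambda^2}\sum_\kk
\frac{\chi(\g^{-j}\kk)-\chi(\g^{-j}(\kk-\pp))}{D_\o(\kk)}\\
&=-\frac1{D_\o(\pp)}\int\frac{d\kk}{(2\pi)^2}\frac{\pp\cdot\nabla\chi(\kk)}{D_\o(\kk)}
=-\frac{D_{-\o}(\pp)}{4\pi D_\o(\pp)} .
\end{align*}

The interaction is produced by averaging $\exp\sum_\sigma\int
A_\sigma\psi^+_\sigma\psi^-_\sigma$ over a formal Gaussian field $A$ with covariance
$-\chi(\pp)U$, where $U_{\sigma\sigma'}=\pi\sum_ft_ff(\sigma)f(\sigma')$. A density
source $J$ shifts the mean of $A$. The fermion loops multiply the weight by
$e^{(A,\Pi A)/2}$ and by a function of $\Lambda\bar A$. Hence {\it $\Phi$ remains
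Gaussian}. It is independent of $\Lambda\bar A$, whose formal law does not depend on
$\Lambda$.

Let $0<|\pp|\le1/2$ and ${\sf M}=(1+U\Pi)D$. Since $\Pi D^2=|\pp|^2/4\pi$, the mean and
the covariance of $\Phi$ are
$$
\phi={\sf M}^{-1}J,\qquad
{\sf C}={\sf M}^{-1}UD^{-1}=4\pi|\pp|^{-2}(1-{\sf M}^{-1}D).
$$
The mean density is $\Pi D\phi$. Writing $\phi_\sigma=\sum_ff(\sigma)\phi_f$, we have
$$
({\sf M}\phi)_f=(1-t_f)(-ip_0\phi_f+w_f\,p\,\phi_{\o f}),
$$
so only $2\times2$ matrices have to be inverted. By \eqref{gauge}, the source
multiplies the two-point function by $e^{\phi_\sigma(\xx)-\phi_\sigma(\yy)}$. Thus
$r_f$ is the value of $\phi_{+,+}$ for a unit source coupled to $\rho_f$. With
$\Sigma_f=p_0^2+w_fw_{\o f}p^2$ we find
\begin{gather*}
r_f=\frac{ip_0+w_{\o f}p}{(1-t_f)\Sigma_f},\qquad
\hat\Omega_f=\frac{h_f(\pp;w)}{(1-t_f)^2}-\frac1{\pi(1-t_f)},\qquad
{\sf C}_{ff}=2\pi\Big(\frac1{|\pp|^2}-\frac{w_f}{\Sigma_f}\Big).
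\end{gather*}
Here ${\sf C}$ is written in the orthonormal basis $f/2$, and its off-diagonal entries
are odd in $p$. The first two formulas give the claims on ${\sf w}_f$ and ${\sf h}_f$.

By \eqref{gauge}, the correlation of $O_\a$ and $O_{\bar\a}$ is the free correlation in
the field $\bar A$, averaged over $\bar A$, times
$$
\exp\Big\{\Lambda^{-2}\sum_{\pp\ne0}(1-\cos\pp\xx)\,Q\cdot{\sf C}(\pp)Q\Big\}.
$$
For $|\pp|>1/2$ one replaces $t$ by $\chi(\pp)t$ in ${\sf C}$. Since
$\Lambda=2\pi\g^{N^2}$ and $|\xx|\le\g^{N+1}$, the sum may be replaced by an integral.
For the same reason the first factor contributes $\g^{-|Q|^2}$ to the limit of
${\sf x}_\a$. The logarithm of the contribution of the second factor is
$$
\int\frac{d\pp}{(2\pi)^2}(1-\cos\g^Np_0)\;Q\cdot[\g^{-2}{\sf C}(\pp/\g)-{\sf C}(\pp)]Q .
$$
The bracket is smooth and supported in an annulus, so the cosine drops out as
$N\to\infty$. What is left is the integral of the homogeneous expression for ${\sf C}$
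over a shell of ratio $\g$. The mean of $1/\Sigma_f$ on the unit circle is
$(w_fw_{\o f})^{-1/2}$, so this integral equals
$\log\g\sum_fQ_f^2(1-\sqrt{w_f/w_{\o f}})$.\qed

\subsection{Vanishing of the beta function and universal relations}

By Lemma \ref{lin}(a) and the implicit function theorem, there are analytic functions
$r_*(m)\in\cS\cap\cB_0$ and ${\sf b}(m)\in\mathbb C^4$, both $O(|m|^2)$, such that
$$
R(V_*(m))=V_*(m)+{\sf b}(m),\qquad V_*(m)=m+r_*(m).
$$

\begin{theorem}\label{fix}
The function ${\sf b}$ vanishes identically. Put $w_f={\sf w}_f(V_*(m))$. Then, for
small $m$ and charged $\a$,
\begin{equation}\label{univ}
{\sf h}_f(\pp;V_*(m))=h_f(\pp;w),\qquad X_\a(V_*(m))=x_\a(w).
\end{equation}
Moreover $w_f=1+O(|m|)$ and $w_1-w_\o=(g_\parallel+g_\perp)/\pi+O(|m|^2)$.
\end{theorem}

\proof Fix $d\ge2$ such that ${\sf b}$ has no terms of degree less than $d$, and let
${\sf b}_d$ be its part of degree $d$. Let $V_n(t)=R^n(V_0(t))$, with $V_0$ from Lemma
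\ref{data}.

On $\cB_0$ there is no expanding direction, so $\|V_{n+1}\|\le\|V_n\|+C\|V_n\|^2$. For
complex $|t|\le1/(CN^2)$ the orbit therefore stays small for $N^2+1$ steps, and
Proposition \ref{prop} applies. By Cauchy's estimate, its error $O(q^N)$ contributes
$O(N^{2d}q^N)$ to the Taylor coefficients of order at most $d$. Hence the limits of
Lemma \ref{sol} hold, up to order $d$, for the functions ${\sf w}_f$, ${\sf h}_f$,
${\sf x}_\a$ evaluated at $\uV^N(t)$.

Next we find the behaviour of the Taylor coefficients of the orbit. Write
$V_n=V_*(m_n)+e_n$ with $e_n\in\cS$, and put
$\cN_n=(R-\cL)(V_n)-(R-\cL)(V_*(m_n))$. Then
\begin{align*}
m_{n+1}-m_n&={\sf b}(m_n)+(\cN_n)_{\cM},\\
e_{n+1}&=\cL e_n+(\cN_n)_{\cS}-[r_*(m_{n+1})-r_*(m_n)] .
\end{align*}
Each term of order $k$ in $\cN_n$ or in the bracket contains a coefficient of $e_n$ or
of $m_{n+1}-m_n$ of order less than $k$. Induction on $k\le d$ shows that these
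coefficients decay exponentially in $n$, with one exception: the coefficient of order
$d$ of $m_{n+1}-m_n$ tends exponentially to ${\sf b}_d(m^{(1)}t)$. Here $m^{(1)}t$ is
the linear part of $m_n$, which does not depend on $n$. So the coefficients of $V_n$ of
order less than $d$ converge, and the one of order $d$ is
$n\,{\sf b}_d(m^{(1)}t)+O(1)$.

Let ${\sf w}':\mathbb C^4\to\mathbb C^4$ be the derivative of $m\mapsto({\sf w}_f(V_*(m)))_f$
at $0$. At first order, ${\sf w}(\uV^N(t))\to w(t)$ reads ${\sf w}'m^{(1)}t=2t$. Thus
{\it both ${\sf w}'$ and $m^{(1)}$ are invertible}. At order $d$, by \eqref{mem}, the
coefficient of ${\sf w}(\uV^N(t))$ is
$$
N\,{\sf w}'\,{\sf b}_d(m^{(1)}t)+O(1).
$$
It has a finite limit, so ${\sf b}_d=0$. By induction on $d$, ${\sf b}=0$.

Now $d$ is arbitrary, and $V_n(t)$ converges coefficient by coefficient to $V_*(m(t))$,
for a formal series $m(t)$ with invertible linear part. By short memory we may pass to
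the limit in ${\sf w}_f$, ${\sf h}_f$ and ${\sf x}_\a$. This shows that the identities
\eqref{univ} hold as formal series after the substitution $m=m(t)$. The substitution is
formally invertible, and both sides are analytic in $m$, so the identities hold for all
small $m$. They extend to all $\pp$ by continuity.

Finally, at first order the quartic couplings are the entries of $U$. Hence
$g_\parallel+g_\perp=2\pi(t_1-t_\o)$, while $w_1-w_\o=2(t_1-t_\o)$.\qed

\section{RG Analysis for the Hubbard Model}\label{sec4}

\subsection{Functional integral representation}

Let $p_F$ be a parameter close to $\bar p_F$, and put $v_F=\sin p_F$. We take
$\cos p_F-\cos k$ as the free dispersion and include $(\mu-\cos p_F)\sum_x\rho^C_x$ in
the interaction, which we put in normal order. We use the coordinates
$\xi_0(v_Fx_0,x)$ and divide $a^\pm$ by $\xi_0^{1/2}$.

Split the free propagator into the two pieces $\chi/D_{\o,\xi_0}$, centred at the Fermi
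points, and a remainder. The remainder is bounded. It decreases rapidly, because its
Fourier transform is smooth with integrable derivatives. By Appendix \ref{appA} it has
a determinant bound uniform in $\beta$ and $L$. We integrate it by Lemma \ref{step},
with a larger $h$, and then replace the remaining field by
$\sum_\o e^{\pm i\o p_Fx}u*\psi^\pm_{\o,s}$, where $x$ is the site.

This puts the generating function in the form \eqref{gen}. The representation is exact:
by Wick's rule both sides have the same expansion in $\l$ and $\mu-\cos p_F$, and both
are analytic in a fixed polydisc. Lemma \ref{step} gives (H). Periodizing $v$ causes
only exponentially small errors.

Let $V_n$ be the average of $W_n$ over the phases generated by $N_+-N_-$ and then over
translations. Then $V_n\in\cB$, and $V_n$ is $SU(2)$ invariant. By (U), $W_n-V_n$ has
only kernels of degree at least $6$. Conjugating the kernels and reversing $\o$ is a
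symmetry. Together with parity, it makes the couplings and the $\theta_{\a,n}$ real. To
first order,
\begin{equation}\label{init}
g_{1,0}=\frac{2\l\hat v(2p_F)}{v_F},\qquad g_{2,0}=\frac{2\l\hat v(0)}{v_F},\qquad
\nu_0=\frac{\mu-\cos p_F}{\xi_0v_F}+O(\l),
\end{equation}
and $\mu-\cos p_F$ enters no other coordinate at this order.

\subsection{The flow of the running coupling constants}

Put
$$
\bar y_0=\frac{2\l\hat v(2\bar p_F)}{\sin\bar p_F},\qquad
\bar y_n=\frac{\bar y_0}{1+a\bar y_0n},\qquad s_n=\bar y_n^2+\l\g^{-n/2}.
$$
Then $s_{n+1}\ge\g^{-1/2}s_n$ and $\sum_{j\ge n}s_j\le C\bar y_n$.

\begin{lemma}\label{flow}
For small $\l$ there is $p_F=\bar p_F+O(\l)$ such that \eqref{adm} holds for all $n$,
with $\e=C\l$. There is $m_\infty=O(\l)$ such that
\begin{equation}\label{conv}
V_n=V_*(m_\infty)+Y_n+O(\l\bar y_n+\l\g^{-n/2}),
\end{equation}
where $Y_n\in\cM$ is $O(\bar y_n)$ and has $(g_1,g_2)=(\bar y_n,\bar y_n/2)$. At
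$m_\infty$ one has $g_\parallel+g_\perp=2\pi c\l+O(\l^2)$.
\end{lemma}

\proof The involution $\psi_{+,+}\to-\psi_{+,+}$ preserves $\cB$ and commutes with $R$.
It fixes $V_*(m)$ and reverses $y$. Write
$$
V=V_*(m)+yF_y+\nu F_\nu+r^++r^-,
$$
where $F_y$ is the element of $\cM$ with $m=0$, $y=1$, and $r^\pm\in\cS$ are even and
odd. Put $e=(\nu,r^+)$ and $o=(y,r^-)$. The points $e=o=0$ are fixed, by Theorem
\ref{fix}. Taylor's formula, the symmetry and Lemma \ref{lin}(c) therefore give, for
the coordinates of $R(V)$,
\begin{equation}\label{nf}
\begin{aligned}
m'&=m+y^2m^\circ+O\big(\|V\|(|e|+|o|^2)+|o|\,\|r^-\|\big),\\
e'&=\cL e+O(\|V\|\,|e|+|o|^2),\qquad (r^-)'=\cL r^-+O(\|V\|\,|o|).
\end{aligned}
\end{equation}
The constant vector $m^\circ$ has $g_\parallel=a/2$ and $g_\perp=-a/2$. No equation for
$y$ is needed, because $y_n=g_{\perp,n}-g_{\parallel,n}$ by \eqref{su2}.

We choose $\xi_0$ small, then $M$ large, then $\l$ small. Let $|p_F-\bar p_F|\le M\l$.
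We claim that if $|\nu_j|\le Ms_j$ for $j\le n$, then for $j\le n+1$
\begin{equation}\label{box}
|m_j|\le M\l,\quad \|r^+_j\|\le Ms_j,\quad
\|r^-_j\|\le M^2\l\bar y_j+M\l\g^{-j/2},\quad \tfrac12\le y_j/\bar y_j\le2 .
\end{equation}
This holds at $j=0$ by \eqref{init}. Assume it up to $n$, so that $\|V_j\|\le CM\l$.

By \eqref{scal}, each step contracts the kernels of degree at least $6$. Hence these
kernels are $O_M(\l^2)$, and $\|W_j-V_j\|=O_M(\l^2\g^{-j/2})$. It follows that
$$
\|V_{j+1}-R(V_j)\|\le C(1+\xi_0M)\l\g^{-j/2}.
$$
The part of degree at least $4$ of this difference is $O_M(\l^2\g^{-j/2})$, because its
term linear in $V_j$ involves only kernels of degree at least $6$. By Lemma
\ref{lin}(b), only this part affects $T$.

Now insert \eqref{box} in \eqref{nf}. With $C$ independent of $\xi_0$ and $M$,
\begin{align*}
|m_{j+1}-m_j|+|e_{j+1}-\cL e_j|&\le C(1+\xi_0M)s_j,\\
\|r^-_{j+1}-\cL r^-_j\|&\le CM\l\bar y_j+C(1+\xi_0M)\l\g^{-j/2}.
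\end{align*}
Since $\|\cL\|\le\g^{-3/4}$ on $\cS$, the first three bounds in \eqref{box} propagate.
We also obtain
\begin{equation}\label{yy}
y_{j+1}=y_j-ay_j^2+O_M(\l s_j),\qquad
(g_\parallel+g_\perp)_{j+1}=(g_\parallel+g_\perp)_j+O_M(\l s_j).
\end{equation}
Thus $1/y_{j+1}-1/y_j=a+O_M(\l+(1+j)^2\g^{-j/2})$. Summing gives
$y_{n+1}=\bar y_{n+1}(1+O_M(\l))$, which completes the proof of the claim.

Next we choose $p_F$. As long as $|\nu_j|\le Ms_j$, we have
$|\nu_{j+1}-\g\nu_j|\le Ms_j/2$. So an orbit that touches an endpoint of the allowed
interval leaves it on the same side at the next step. For fixed $j$, the couplings are
continuous in $(\l,p_F)$, by dominated convergence in \eqref{bbf}. The values of $p_F$
for which the first exit is upwards, and those for which it is downwards, therefore
form two disjoint relatively open sets. By \eqref{init} they contain $\bar p_F+M\l$ and
$\bar p_F-M\l$, respectively. Hence some $p_F$ has no exit.

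For this $p_F$, $m_n$ converges and $|m_n-m_\infty|\le C\bar y_n$. By \eqref{yy},
$g_\parallel+g_\perp=2g_2-g_1$ is within $O(\l\bar y_n)$ of its limit. Together with
\eqref{box} and \eqref{init}, this gives the remaining assertions.\qed

\subsection{Ward Identities}

In \S\ref{corr} we take $\rho^C$, $\rho^{S_3}$ and $(J_x+J_{x-1})/2v_F$ as the densities
with $f=1$, $s$ and $\o$. By flip and parity, each has $\rho_f$ as its only neutral
component.

The total charge and the total $S_3$ commute with $H$. A source $\phi'(x_0)$ coupled to
either of them, with $\phi$ periodic, leaves the partition function unchanged. It
multiplies the two-point function of spin $+$ by $e^{\phi(x_0)-\phi(y_0)}$. Hence
\begin{equation}\label{wi1}
\hat\Omega_C(p_0,0)=0\quad(p_0\ne0),\qquad n_1=n_s=1 .
\end{equation}
The unitary transformation $a^\pm_{x,s}\to e^{\pm i\phi_x}a^\pm_{x,s}$ changes $H$ by
$\sum_x[\nabla\phi_x\,J_x-\frac12(\nabla\phi_x)^2\tau_x]+O(\phi^3)$, where
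$\nabla\phi_x=\phi_{x+1}-\phi_x$. Expand the partition function to second order and the
two-point function to first order. This gives
\begin{equation}\label{wi2}
\hat D(0,p)=0\quad(p\ne0),\qquad (n'_\o)^2\to1\quad(N\to\infty).
\end{equation}

\subsection{Proof of Theorem \ref{th1} and of the exponent relations}

Let $V_\infty=V_*(m_\infty)$ and $X_\a=X_\a(V_\infty)$. We apply \eqref{mem} to
$\log\theta_\a\theta_{\bar\a}$ and use \eqref{conv}. The result is
$$
\log\theta_{\a,n}\theta_{\bar\a,n}=(2\Delta-2X_\a)\log\g+a\bar\zeta_\a\bar y_n
+O(\l\bar y_n+\l q^n).
$$
Here $\bar\zeta_\a$ is the value of \eqref{one} at $(g_1,g_2)=(1,\frac12)$, that is
$-\frac32,\frac12,-\frac32,\frac12$, and it is zero for the other $\a$. If $\xx$ is at
rescaled distance between $\g^N$ and $\g^{N+1}$, then $N\log\g=\log|\xx|+O(1)$. Summing
over $n<N$ gives
$$
\prod_{n<N}\theta_{\a,n}\theta_{\bar\a,n}
=(1+O(\l))\,|\xx|^{2\Delta-2X_\a}L(\xx)^{\bar\zeta_\a+O(\l)}.
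$$
For $\rho_1$ and $\rho_s$, \eqref{nz} and \eqref{wi1} give the sharper estimate
$Z_{f,N}=1+O(\l)+O(q^N)$.

By $SU(2)$ symmetry it suffices to treat $S_3$ among the spin densities. Particle number,
$S_3$, flip and parity restrict the components of each observable to those present at
$\l=0$. Among these, $\cG_{\a\beta}$ vanishes unless $\beta=\bar\a$. The components in
one channel are related by parity or conjugation, so they have the same
$\theta_\a\theta_{\bar\a}$. Finally, $c_\a$ and $\cG_{\a\bar\a}$ are within $O(\l)$ of
their free values. Thus \eqref{pos} is \eqref{asym}.

We turn to continuity. By \eqref{asym}, at equal times and large $x>0$, $S_2$ is a
positive multiple of $-\sin p_Fx+O(\l)$. Two different values of $p_F$ in our interval
would give opposite signs at suitable large $x$. So the value with no exit is unique.
The set of pairs $(\l,p_F)$ with no exit is closed in $\l>0$, hence $p_F$ is continuous
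in $\l$. The convergence $m_n\to m_\infty$ is uniform, so $m_\infty$ and the exponents
are continuous too. This proves Theorem \ref{th1}.

Now put $w_f={\sf w}_f(V_\infty)$ and
\begin{equation}\label{kv}
K=\sqrt{w_\o/w_1},\qquad K_s=\sqrt{w_{\o s}/w_s},\qquad v=v_F\sqrt{w_1w_\o}.
\end{equation}
These are continuous in $\l$. By Theorem \ref{fix} and Lemma \ref{flow},
$K=1-c\l+O(\l^2)$ and $v=\sin\bar p_F+O(\l)$. Formula \eqref{univ} gives the following
exponents.
$$
\begin{array}{c|c|c}
\hbox{channel}&\hbox{monomial}&2X\\ \hline
S_2&\psi^-_{+,+}&\frac14(K+K^{-1}+K_s+K_s^{-1})\\
C,\ S_3\ \hbox{osc.}&\psi^+_{+,+}\psi^-_{-,+}&K+K_s\\
SC\ \hbox{osc.}&\psi^-_{+,+}\psi^-_{+,-}&K+K^{-1}\\
SC\ \hbox{smooth},\ TC_2&\psi^-_{+,+}\psi^-_{-,-}&K^{-1}+K_s\\
TC_1,\ TC_3&\psi^-_{+,+}\psi^-_{-,+}&K^{-1}+K_s^{-1}
\end{array}
$$
By $SU(2)$ symmetry, $\Omega_{TC_1}$ and $\Omega_{TC_2}$ are proportional. Hence
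$K_s=K_s^{-1}$, so $K_s=1$, and the table becomes \eqref{rel}.\qed

\section{Susceptibility and Drude weight}\label{sec5}

Write a small physical momentum as $\pp=\xi_0\g^{-N}(v_Fp_0',p')$, with
$1\le|\pp'|\le\g$. By \eqref{conv} and short memory, the ratios ${\sf w}_f$ and
${\sf h}_f(\pp')$ of the Hubbard model tend, as $N\to\infty$, to their values at
$V_\infty$. By Theorem \ref{fix} these are $w_f$ and $h_f(\pp';w)$. The convergence is
uniform in $\pp'$.

In the rescaled units $\hat\Omega_1=v_F\hat\Omega_C$. By \eqref{wi1},
$$
\hat\Omega_C(\pp)=\frac{{\sf h}_1(\pp')}{v_F}
=\frac{2v_Fw_\o}{\pi}\,\frac{p^2}{p_0^2+v^2p^2}+o(1).
$$
Similarly $\hat\Omega_\o=v_F^{-1}\cos^2(p/2)\,\hat\Omega_J$. By \eqref{wi2},
$n_\o^2={\sf w}_\o^2(n_\o')^2\to w_\o^2$, and $\hat\Omega_J$ equals
$-\langle\tau_x\rangle$ at $p_0=0$. In particular $\hat\Omega_J$ is bounded near $0$, so
the cosine can be dropped. Therefore
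$$
\hat D(\pp)=v_Fn_\o^2\,[{\sf h}_\o(\ee_1)-{\sf h}_\o(\pp')]+o(1)
=\frac{2v_Fw_\o}{\pi}\,\frac{p_0^2}{p_0^2+v^2p^2}+o(1).
$$
By \eqref{kv}, $v_Fw_\o=Kv$, so these are the formulas \eqref{den}. The remainders are
continuous at small $\pp\ne0$ by Proposition \ref{prop}, and they tend to $0$ with
$\pp$. Since $\kappa$ and $D$ are real, so are $K$ and $v$. This completes the proof of
Theorem \ref{th2}.\qed

\appendix
\section{The Single Scale Bound}\label{appA}

A covariance $\Gamma$ has {\it determinant bound} $b$ if
$$
\big|\det\big(\langle e_i,e_j'\rangle\,\Gamma(\xx_i,\xx_j')\big)_{i,j\le k}\big|\le b^{2k}
$$
for all $k$, all points and indices, and all unit vectors $e_i,e_j'$ of a Hilbert space.
By Gram's inequality one may take for $b^2$ the normalized integral, or sum, of
$|\hat\Gamma|$. By Laplace expansion, a sum of two covariances has determinant bound
$b_1+b_2$. We quote two results.

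\begin{enumerate}
\item The time-ordered propagator of free lattice fermions has a determinant bound
independent of $\beta$ and $L$ \cite{PS}.
\item The Battle--Brydges--Federbush formula, see \cite{GM,GMR}. The truncated Gaussian
expectation of $k$ monomials equals
\begin{equation}\label{bbf}
\sum_{\sf t}\pm\prod_{l\in{\sf t}}\Gamma_l\int d\mu_{\sf t}(e)\,\det G^{\sf t}(e).
\end{equation}
Here ${\sf t}$ runs over the sets of $k-1$ contractions that join the monomials in a
tree. The probability measure $\mu_{\sf t}$ on $k$-tuples of unit vectors does not depend
on $\Gamma$ or on the positions. The matrix $G^{\sf t}$ contains the covariances of the
remaining fields, those between monomials $i$ and $j$ being multiplied by
$\langle e_i,e_j\rangle$.
\end{enumerate}

\noindent{\bf Proof of Lemma \ref{step}} - Up to a sign, $\cT_k$ is $1/k!$ times a
truncated expectation. For $k=1$, a kernel of degree $r$ costs $(h/2+b)^r\le h^r$.

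For $k\ge2$ use \eqref{bbf}. The weight of a configuration is at most the product of the
weights of its kernels and of its tree lines. Root the tree at the pinned argument, or at
the argument that contains the point $\xx_1\in\square$, and integrate from the leaves.
Each line costs the finite constant
$$
\sum_{\square'}\ \sup_{\xx\in\square,\,\yy\in\square'}(1+|\xx-\yy|)^4|\Gamma(\xx-\yy)|,
$$
where $\square'$ runs over a tiling by unit squares. There are $(k-2)!/\prod_i(d_i-1)!$
trees with degrees $d_i$. So a kernel of degree $r$ costs
$$
\sum_{d\ge1}\frac{r!}{(d-1)!\,(r-d)!}(h/2+b)^{r-d}=r(h/2+b+1)^{r-1}\le Ch^r .
$$
This proves (a). In (b), the product of the weights is at least $(1+|\xx|)^4$.

For (c), unfold the kernels and the tree lines from the torus to the plane. The two
expressions then differ only in the determinant, which contains $\Gamma$ in one case and
its periodization in the other. Configurations of diameter larger than $\Lambda/2$ gain
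$C\Lambda^{-4}$ from the weights. For the others, each entry changes by
$O(\Lambda^{-4})$. Interpolate linearly between the two covariances. The derivative of a
determinant of size $j$ is a sum of $j^2$ minors, each bounded by $(2b)^{2j-2}$, times
the change of an entry. Since $h/2+2b+1\le3h/4$, the factor $j^2$ is absorbed in the
estimate above.\qed

\begin{thebibliography}{99}
\bibitem{LW} E. H. Lieb, F. Y. Wu, Phys. Rev. Lett. 20 (1968) 1445.
\bibitem{KW} L. P. Kadanoff, F. J. Wegner, Phys. Rev. B 4 (1971) 3989.
\bibitem{LP} A. Luther, I. Peschel, Phys. Rev. B 12 (1975) 3908.
\bibitem{Ha} F. D. M. Haldane, Phys. Rev. Lett. 45 (1980) 1358.
\bibitem{ML} D. C. Mattis, E. H. Lieb, J. Math. Phys. 6 (1965) 304.
\bibitem{BGM} G. Benfatto, G. Gallavotti, V. Mastropietro, Phys. Rev. B 45 (1992) 5468.
\bibitem{BGPS} G. Benfatto, G. Gallavotti, A. Procacci, B. Scoppola, Comm. Math. Phys.
160 (1994) 93.
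\bibitem{BoM} F. Bonetto, V. Mastropietro, Comm. Math. Phys. 172 (1995) 57.
\bibitem{BM05} G. Benfatto, V. Mastropietro, {\it Ward identities and chiral anomaly in
the Luttinger liquid}, Comm. Math. Phys. 258 (2005) 609.
\bibitem{M05} V. Mastropietro, {\it Rigorous proof of Luttinger liquid behavior in the 1d
Hubbard model}, J. Stat. Phys. 121 (2005) 373.
\bibitem{BFM} G. Benfatto, P. Falco, V. Mastropietro, {\it Universal Luttinger liquid
relations in the 1D Hubbard model}, arXiv:1106.0356.
\bibitem{BFM2} G. Benfatto, P. Falco, V. Mastropietro, {\it Universality of
one-dimensional Fermi systems, I and II}, Comm. Math. Phys. 330 (2014) 153 and 217;
arXiv:1303.3681, arXiv:1303.3684.
\bibitem{PSS} M. Porta, G. Scola, H. P. Singh, {\it Large scale dynamical response of
interacting 1d Fermi systems}, arXiv:2509.08665.
\bibitem{DL} I. E. Dzyaloshinskii, A. I. Larkin, Sov. Phys. JETP 38 (1974) 202.
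\bibitem{Y} I. V. Yurkevich, {\it Bosonisation as the Hubbard--Stratonovich
transformation}, arXiv:cond-mat/0112270.
\bibitem{GK} K. Gawedzki, A. Kupiainen, Comm. Math. Phys. 102 (1985) 1.
\bibitem{GMR} A. Giuliani, V. Mastropietro, S. Rychkov, {\it Gentle introduction to
rigorous Renormalization Group: a worked fermionic example}, JHEP 01 (2021) 026.
\bibitem{So} J. S\'olyom, Adv. Phys. 28 (1979) 201.
\bibitem{BS} P. M. Bleher, Ya. G. Sinai, Comm. Math. Phys. 33 (1973) 23.
\bibitem{BM11} G. Benfatto, V. Mastropietro, {\it Drude weight in non solvable quantum
spin chains}, arXiv:1012.0403.
\bibitem{PS} W. de Siqueira Pedra, M. Salmhofer, {\it Determinant bounds and the
Matsubara UV problem of many-fermion systems}, Comm. Math. Phys. 282 (2008) 797.
\bibitem{GM} G. Gentile, V. Mastropietro, Phys. Rep. 352 (2001) 273.
\end{thebibliography}

\end{document}
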